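\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newcommand{\F}{{\bf F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\Tor}{Tor}

\title[Vector invariants for $p$-groups]{Vector invariants for the two dimensional modular representations of finite $p$-groups}
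\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V_2$ be a faithful two dimensional representation, in characteristic $p$, of a group $E$ of order $q=p^r$. For $r=1$, a minimal generating set of $\F[m\,V_2]^E$ is known from work of Richman, Campbell, Hughes, Shank and Wehlau. We prove a first main theorem for all $r$ and $m$. The ring is generated by linear invariants, determinants, norms and a recursively constructed family of \emph{higher transfers}, which come from cohomology classes. We give a criterion for which higher transfers are needed, and list them for $q=p^2$. The Hilbert series, the lead monomials and the degrees of the generators depend only on $q$ and $m$, and the Noether number is $m(q-1)$ for $m\ge3$. Two features of the cyclic case are lost: for $r\ge2$ relative transfers no longer suffice, and for $q=4$, $m\geq 6$ a minimal generating set is not a SAGBI basis in the usual order.
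\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a field of characteristic $p>0$. If a group acts on a vector space $V$ over $\F$, it acts diagonally on the sum $m\,V$ of $m$ copies of $V$. A \emph{first main theorem} describes generators for the invariants in $\F[m\,V]$ for every $m$. We consider finite $p$-groups acting faithfully on a space $V_2$ of dimension two. Such a group may be identified with a subgroup $E$ of $(\F,+)$, of order $q=p^r$, acting on
$$S=\F[m\,V_2]=\F[x_1,y_1,\dots,x_m,y_m]$$
by $c(x_i)=x_i$ and $c(y_i)=y_i+cx_i$. The choice $E=\F_q$ gives the Sylow $p$-subgroup of $SL_2(\F_q)$. The evident invariants are the $x_i$, the determinants $u_{ij}=x_iy_j-x_jy_i$, the norms $\Norm(y_i)=\prod_{c\in E}(y_i+cx_i)$ and the transfers $\tr^E(f)=\sum_{c\in E}c(f)$.

For $q=p$, Richman \cite{richman} conjectured that these generate $S^E$, and Campbell and Hughes \cite{CH} proved it. Shank and Wehlau \cite{SW} showed that the transfers needed are the $\tr^E(y^d)$ with all $d_i<p$ and $|d|>2(p-1)$. Campbell, Shank and Wehlau \cite{CSW} reproved these results and showed that this minimal generating set is a SAGBI basis. Wehlau \cite{wehlau} later reduced the problem for every representation of $C_p$ to classical invariant theory, and Campbell and Wehlau \cite{CW} found the relations for $q=2$.

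Less is known when $r\ge2$. The case $m=1$ is in \cite{CSW2}, and the case $m=2$, $E=\F_q$ is covered by Bonnaf\'e and Kemper \cite{BK}. Elmer \cite{elmer} obtained degree bounds for the symmetric powers of $V_2$. We know of no earlier first main theorem for any $r\geq 2$.

In this paper we prove one for every $E$ (Theorem~\ref{main}). We show that $S^E$ degenerates to the ring of invariants of the Frobenius kernel of order $q$ of the additive group. To a cocycle of any degree for the Frobenius kernel of order $q/p$ we attach an invariant, its \emph{higher transfer}. We prove that $S^E$ is minimally generated by the $x_i$, $u_{ij}$, $\Norm(y_i)$ and lifts of the higher transfers of those minimal generators of the cohomology which satisfy explicit degree inequalities. Generators of the cohomology are in turn given by a recursion on $r$ (Theorem~\ref{recursion}). For $r=1$ we recover the minimal generating set of \cite{SW,CSW}, and for $r=2$ we obtain a closed list (Theorem~\ref{ranktwo}). For $r\ge3$ the recursion gives a finite generating set, but we have no closed rule for discarding its redundant cohomology classes.

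We also determine which transfers $\tr^E(y^d)$ are indecomposable. This gives the Noether number $m(q-1)$ for $m\ge3$, half of the general bound of Symonds \cite{symonds}. We show that the two most direct extensions of the theorem of \cite{CSW} are false. For $r\ge2$ and large $m$, the higher transfers cannot be replaced by relative transfers from subgroups (Corollary~\ref{needed}). For $q=4$ and $m\ge6$, every SAGBI basis for the order used in \cite{CSW} is larger than a minimal generating set (Theorem~\ref{sagbi}).

Good filtrations and Tate cohomology were applied to the invariants of the Frobenius kernels of $SL_2$ on $S$ by Raedschelders, \v Spenko and Van den Bergh \cite{RSV}, who describe a module decomposition for $p\ge\max(m-2,3)$. We use the same tools, but not their results, and we do not restrict $p$.

The paper is organised as follows. Section~\ref{prelim} fixes notation, and Section~\ref{weights} bounds the weights that occur in cohomology. Section~\ref{initial} replaces $E$ by a Frobenius kernel. Section~\ref{stairs} studies the double complex from which higher transfers arise. Generation is proved in Section~\ref{gen} and minimality in Section~\ref{fmt}. The last section treats groups of order $p^2$.

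\section{Preliminaries}\label{prelim}

We write $S_d$ for the component of $S$ of multi-degree $d\in\N^m$, $|d|$ for its total degree, and $\one_i$ for the $i^{\text{th}}$ unit vector. The vector of least non-negative residues of $d$ modulo $p^k$ is $d\bmod p^k$. We call $d$ \emph{restricted} if all $d_i<q$. We give $x_i$ \emph{weight} $1$ and $y_i$ weight $-1$. \emph{Homogeneous} will mean homogeneous for both multi-degree and weight. The \emph{$x$-degree} of an element of multi-degree $d$ and weight $\mu$ is $(|d|+\mu)/2$.

Define operators $\partial_a$ and $D_n$ on $S$ by
$$f(x,y+v)=\sum_{a\in\N^m}v^a\partial_af,\qquad D_n=\sum_{|a|=n}x^a\partial_a .$$
Then $c\in\F$ acts as $\sum c^nD_n$, and $D_nD_{n'}=\binom{n+n'}{n}D_{n+n'}$. Put $z_l=D_{p^l}$. The formal span of the $D_n$ with $n<p^k$ is the Hopf algebra
$$A_k=\F[z_0,\dots,z_{k-1}]/(z_0^p,\dots,z_{k-1}^p)$$
of distributions on the $k^{\text{th}}$ Frobenius kernel of the additive group. The ring $S^{A_k}$ is the common kernel of $z_0,\dots,z_{k-1}$. The transfer for $A_k$ is $\tr_k=(z_0\cdots z_{k-1})^{p-1}=(-1)^kD_{p^k-1}$.

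The common kernel of all $D_n$ with $n\ge1$ is $R=\F[x_i,u_{ij}]$. This is the first fundamental theorem for $SL_2$ \cite{DP} combined with Roberts' isomorphism. We write $\m$ for the ideal of $R$ generated by the $x_i$ and $u_{ij}$.

\subsection{Good modules}
Let $\nabla(n)$ be the $SL_2$-module of binary forms of degree $n$. A finite dimensional rational $SL_2$-module is \emph{good} if it has a filtration whose factors are of this form. We use the following standard facts; see \cite[II.2--II.5 and II.10]{jantzen}.
\begin{enumerate}
\item[(G1)] Tensor products and direct summands of good modules are good. In particular $S_d=\bigotimes_i\nabla(d_i)$ is good.
\item[(G2)] If $M$ is good and a surjection $M\to M'$ remains surjective on the invariants of the additive group, then its kernel is good. (This follows from the $\operatorname{Ext}^1$ criterion \cite[II.4.16]{jantzen}.)
\item[(G3)] If all weights of $M$ are at least $-n-1$, then $\nabla(n)\otimes M$ is good. (This follows from the tensor identity and Kempf's vanishing theorem.)
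\item[(G4)] The Steinberg module $\nabla(p^k-1)$ is self-dual. It is free over $A_k$, as is its tensor product with any module.
\end{enumerate}

The next lemma is the usual periodicity argument, as in \cite{HK,elmer}.

\begin{lemma}\label{period}
If $s=d_i-p^k+1$ is positive, then
$$S_d=y_i^{p^k}S_{d-p^k\one_i}\oplus x_i^sS_{d-s\one_i}$$
as $A_k$-modules, and the second summand is free. The same decomposition holds for a subgroup of $\F$ of order $p^k$, with the norm of $y_i$ in place of $y_i^{p^k}$.
\end{lemma}

\begin{proof}
Divide by $y_i^{p^k}$, or by the norm. The remainders form the second summand, which is $A_k$-free by (G4).
\end{proof}

\subsection{Complexes}
For $s\in\Z$ put
$$w_{2s}=ps,\qquad w_{2s+1}=ps+1 .$$
Then $pj-p+2\le 2w_j\le pj$ and $w_j+w_{-1-j}=1-p$. For $J=(j_0,\dots,j_{k-1})\in\Z^k$, let $\e_J$ be a symbol of multi-degree $0$ and weight $-2\sum_l p^lw_{j_l}$. The cohomology $H^*(A_k,M)$ of a module graded by weight is computed by $C_k(M)=\bigoplus_{J\in\N^k}M\e_J$. Here $\e_J$ has degree $\sum j_l$, and the differential is
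$$b(f\e_J)=\sum_l(-1)^{j_0+\dots+j_{l-1}}\,z_l^{\,w_{j_l+1}-w_{j_l}}f\;\e_{J+\one_l}.$$
The \emph{degree} of a cochain always means its cohomological degree.

To obtain the Tate complex $\hC_k(M)$, adjoin the terms $M\e_J$ with all $j_l<0$, in degree $k-1+\sum j_l$. On these use the same formula, omitting terms that leave this range, and map degree $-1$ to degree $0$ by $\tr_k$. (For $k=0$ this gives the identity map $M\to M$ in degrees $-1,0$.) Its cohomology is $\hH^*(A_k,M)$. The differential preserves weight. Symbols of degree $i\ge0$ have weight between $-ip^k$ and $0$, and those of degree $-1-i$ have weight between $0$ and $(i+2)p^k-2$.

A diagonal approximation \cite{nguyen}, which we take to be of weight zero, gives a cup product on $\hC_k(S)$. It is $R$-bilinear, respects the gradings and satisfies the Leibniz rule, and $h\cup1$ is cohomologous to $h$ for every cocycle $h$.

\section{Weights}\label{weights}

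\begin{lemma}\label{bound}
Let $M$ be good and $n\le1$. The weights of $\hH^n(A_k,M)$ are at most $(1-n)p^k-2$. If $M=\nabla(\lambda)$ with $\lambda\ge p^k-1$, they are at most $-np^k-2$.
\end{lemma}

\begin{proof}
By the long exact sequence, Lemma~\ref{period} and (G4), it suffices to prove the first bound for $M=\nabla(\lambda)$ with $\lambda\le p^k-2$. This module lies in the free module of rank one spanned by the $x^{\lambda-i}y^i$ with $0\le i<p^k$. Hence its invariants are spanned by $x^\lambda$, which settles $n=0$. The quotient has weights at most $-\lambda-2$, which settles $n=1$.

For $n=-1-i<0$, the group $\hH^n$ embeds in $\Tor_i^{A_k}(\F,M)$ with weights raised by $2p^k-2$. So we must show that $\Tor_i$ has weights at most $ip^k$. Write $\lambda+1=\sum s_lp^l$ in base $p$ and put $n_l=\sum_{l'\ge l}s_{l'}p^{l'}$. Let $M_l\subseteq M$ be spanned by the monomials of degree less than $n_l$ in $y$. If $s_l>0$, Lucas' theorem gives
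$$M_l/M_{l+1}\cong A_k/(z_l^{s_l},z_{l+1},\dots,z_{k-1}),$$
with a generator of weight $\lambda+2-2n_l\le(1-s_l)p^l$. The minimal resolution of this module is a tensor product of periodic resolutions, one for each of $z_l,\dots,z_{k-1}$. In homological degree $j$, the first contributes weight $jp^{l+1}$ for $j$ even and $(j-1)p^{l+1}+2s_lp^l$ for $j$ odd. Together with the weight of the generator, this is at most $jp^{l+1}$. Each other factor contributes at most $jp^k$ in degree $j$. The bound follows.
\end{proof}

\begin{lemma}\label{ulemma}
Let $s\ge0$ and $|d|\ge p^k-1$. Every class in $\hH^{-s}(A_k,S_d)$ of weight at least $sp^k-1$ lies in $\sum u_{ij}\hH^{-s}(A_k,S)$.
\end{lemma}

\begin{proof}
Erasing subscripts gives an exact sequence
$$0\to K\to\bigoplus_{i<j}S_{d-\one_i-\one_j}\xrightarrow{(u_{ij})}S_d\to\nabla(|d|)\to0 .$$
Let $I$ be the image of the middle map. Since $R\cap S_d$ is spanned by $x^d$ and $R$-multiples of the $u_{ij}$, we have $R\cap I\subseteq\sum u_{ij}R$. So $K$ is good by (G2). By Lemma~\ref{bound}, both $\hH^{-s}(A_k,\nabla(|d|))$ and $\hH^{1-s}(A_k,K)$ have weights at most $sp^k-2$. The class therefore lifts to $I$, and then to the direct sum.
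\end{proof}

\begin{corollary}\label{nonneg}
An element of $S^{A_k}$ of non-negative weight lies in $R+\tr_k(S)$, and also in $\F+\m S^{A_k}$.
\end{corollary}

\begin{proof}
An invariant of degree less than $p^k$ in $y$ is killed by every $D_n$ with $n\geq1$, and so lies in $R$. The first claim follows from Lemma~\ref{ulemma} with $s=0$, by induction on $|d|$. For the second, note that $\tr_k$ is $\F[x]$-linear, and that $\tr_k(y^a)\in R$ if $|a|\le2(p^k-1)$.
\end{proof}

\section{Initial Forms}\label{initial}

The \emph{initial form} of a non-zero element of $S_d$ is its component of least weight. For example, that of $\Norm(y_i)$ is $y_i^q$.

By the Vandermonde determinant, for each $n<q$ there is a unique $\widetilde D_n\in\F E$ whose expansion is $D_n$ plus a combination of the $D_{n'}$ with $n'\ge q$. Such combinations form an ideal, so $D_n\mapsto\widetilde D_n$ is an isomorphism of augmented algebras $A_r\to\F E$.

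\begin{lemma}\label{psi}
There is an $\F[x]$-linear bijection $\Psi\colon S\to S$ with $\widetilde D_n\Psi=\Psi D_n$ for all $n<q$. It sends each monomial to itself plus a combination of monomials obtained by replacing one or more factors $y_i$ by $x_i$.
\end{lemma}

\begin{proof}
Work over $\F[t]/(t^q)$, with $t$ of weight $-2$. Put $\alpha(t)=\sum_{n<q}t^nD_n$, $\beta(t)=\sum_{n<q}t^n\widetilde D_n$ and $\gamma=\beta\alpha^{-1}$. Write ${}^t\phi=\alpha(t)\phi\,\alpha(t)^{-1}$. Both $\alpha$ and $\beta$ turn sums into products, so
\begin{equation}\label{cocycle}
\gamma(t+t')=\gamma(t)\cdot{}^t\gamma(t').
\end{equation}
Say that an operator has \emph{type $s$} if it is a sum of terms $t^ec\,\partial_a$ in which $|a|\le2s$ and $c\in S_a$ has $x$-degree $s+e$. Types add under composition. The map $\phi\mapsto{}^t\phi$ acts only on the coefficients $c$, and preserves types.

We claim that $\gamma-1$ is a sum of operators of positive type. Write $\widetilde D_{p^l}=z_l+g_l$ and $\ex(X)=\sum_{i<p}X^i/i!$. Then
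$$\gamma(t)=\prod_{l<r}\ex\bigl(t^{p^l}(z_l+g_l)\bigr)\ex\bigl(-t^{p^l}z_l\bigr).$$
Each factor is $1$ plus a combination of terms $t^ez_l^ig_l^j$ with $i<p$, $j\ge1$ and $e=(i+j)p^l<q$. Such a term is a combination of $t^eD_n$ with $n\ge ip^l+jq$. We have $i+2j\le jp^{r-l}$: use $i<p$ if $l\le r-2$, and $i+j<p$ if $l=r-1$. Hence $n\ge2e$, and $t^eD_n$ has type $n-e$. This proves the claim.

Let $\gamma_s$ be the component of $\gamma-1$ of least type $s$. By \eqref{cocycle}, the coefficient of $\partial_a$ in $\gamma_s$ is a $1$-cocycle of the Frobenius kernel with values in $S_a$. Its weight is $2s-|a|\ge0$, so it is a coboundary by Lemma~\ref{bound}. Thus $\gamma_s={}^t\phi-\phi$ with $\phi$ of type $s$ and free of $t$. Replacing $\beta$ by $(1+\phi)\beta(1+\phi)^{-1}$ preserves \eqref{cocycle} and increases $s$. Operators of type $s>|d|$ kill $S_d$, so the process converges. It yields $\Psi^{-1}\beta\Psi=\alpha$, where $\Psi-1$ is a sum of operators of positive type.
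\end{proof}

\begin{theorem}\label{transport}
We have $S^E=\Psi(S^{A_r})$. The two rings have the same lead monomials, for every term order with $y_i>x_i$ for all $i$. In restricted multi-degrees, $\Psi$ matches their decomposable elements. If the initial forms of some $E$-invariants, each lying in some $S_d$, generate $S^{A_r}$ (minimally), then these invariants generate $S^E$ (minimally).
\end{theorem}

\begin{proof}
The first two claims follow from Lemma~\ref{psi}. In particular the initial form of an $E$-invariant lies in $S^{A_r}$, and generation follows by descending induction on its weight. So in each multi-degree $S^E$ needs no more generators than $S^{A_r}$.

Now let $f\in S^E$ and $g\in S^{A_r}$ have non-zero restricted multi-degrees. The operator $\Psi^{-1}f\Psi=\sum c_a\partial_a$ commutes with $A_r$. Hence the $c_a$ are $A_r$-invariants, and they have positive total degree. Each $\partial_ag$ is invariant. It has no constant term, because $y^a$ is not invariant for restricted $a\ne0$. Therefore $\Psi^{-1}(f\cdot\Psi g)=\sum c_a\partial_ag$ is decomposable. Comparing dimensions, $\Psi$ matches the decomposables in restricted multi-degrees. In the other multi-degrees, Lemma~\ref{period} shows that the generators needed are the $y_i^q$ and the $\Norm(y_i)$ respectively.
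\end{proof}

\section{Staircases}\label{stairs}

From now on put $Q=q/p$, $A=A_{r-1}$, $z=D_Q$ and $\hC=\hC_{r-1}$, so that $A_r=A[z]/(z^p)$. For a graded $A_r$-module $M$, form the complex
\begin{gather*}
\T(M)=\bigoplus_{i,j\in\Z}\hC^i(M)\,\e_j,\\
\Delta(h\e_j)=b(h)\e_j+(-1)^iz^{w_{j+1}-w_j}h\,\e_{j+1}\qquad(h\in\hC^i(M)),
\end{gather*}
where $\e_j$ has degree $j$ and weight $-2Qw_j$. Let $\T^+$ be the subcomplex with $i\ge0$, and let $\T^-=\T/\T^+$. The part with $i,j\ge0$ is $C_r(M)$. Since $q>Q$, for finite dimensional $M$ only finitely many pairs $(i,j)$ contribute to a given degree and weight. All inductions on $j$ below therefore terminate.

For $\xi=\sum\xi_j\e_j$ we call $j$ the \emph{index} of a term, and the term of least index the \emph{leading} term. We write $\xi_{<0}$ and $\xi_{\ge0}$ for the sums of the terms of negative and of non-negative index. The \emph{excess} of an element of degree $n$ and weight $\mu$ is
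$$\delta=\mu+qn .$$
The shift $\e_j\mapsto\e_{j+2}$ commutes with $\Delta$ and preserves excess.

\begin{lemma}\label{vanish}
\textup{(a)} The cohomology of $\T^-(S)$ vanishes in excess $\ge-1$.

\textup{(b)} If $d$ is restricted, the cohomology of $\T^+(S_d)$ vanishes in negative excess.
\end{lemma}

\begin{proof}
Let $\St=\nabla(Q-1)$, and call an $SL_2$-module $M$ \emph{admissible} if $\St\otimes M$ is good. We prove the assertion of (a) for every admissible $M$.

First let $L$ be good and free over $A$. The part of $\hC(L)$ in negative degrees has cohomology only in degree $-1$, where $\tr_{r-1}$ identifies it with $L^A$. Hence $H^{-1}\T^-(L)=\hH^0(A_r,L)$ and $H^{-2}\T^-(L)=\hH^{-1}(A_r,L)$. By Lemma~\ref{bound} and the shift, all of $H^*\T^-(L)$ has excess at most $-2$.

Put $M_0=M$, and let $M_{s+1}$ be the kernel of the evaluation map $\St^*\otimes\St\otimes M_s\to M_s$. This map splits after tensoring with $\St$. So by induction each $M_s$ is admissible, and $\St^*\otimes\St\otimes M_s$ is good and $A$-free. By the long exact sequences, a non-zero class of excess $\delta\ge-1$ for $M$ gives a non-zero class of excess $\delta+sq$ for $M_s$. But every element of $\T^-(M_s)$ has excess at most $s(2Q-2)$ plus a constant independent of $s$. As $q\ge2Q$, this is impossible for large $s$.

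For (b), the term $(i,j)$ of $\T^+(S_d)$ is dual to the term $(-1-i,-1-j)$ of $\T^-(S_d^*)$, and the differentials are transposes up to sign. Paired weights add to $2q-2$, so paired excesses add to $-2$. It thus suffices to show that $S_d^*$ is admissible. Admissibility passes to summands. It passes to tensor products because $\St$ is a summand of $\St^{\otimes3}$. By (G3), $\nabla(a)^*$ is admissible for $a\le Q$. Finally, if $a<Q$ and $e<p$, then $\nabla(a+eQ)$ is a summand of $\nabla(a)\otimes\nabla(Q)^{\otimes e}$. Indeed, polarisation followed by restitution is multiplication by $(a+eQ)!/(a!\,Q!^e)\equiv e!\pmod p$.
\end{proof}

\begin{definition}
A \emph{staircase} is a homogeneous cocycle of $\T(S)$. A \emph{partial staircase} is a homogeneous cochain $\xi=\xi_j\e_j+\dots+\xi_t\e_t$ with $\Delta\xi\in\hC(S)\e_{t+1}$.
\end{definition}

Thus each coefficient of a staircase is found from the one before by solving a linear equation $b(\xi_{s+1})=\pm z\xi_s$ or $b(\xi_{s+1})=\pm z^{p-1}\xi_s$. This is in the spirit of the higher homotopies of \cite{eisenbud}. The next lemma says that these equations can always be solved. We write $\hH=\hH^*(A,S)$.

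\begin{lemma}\label{stair}
\textup{(a)} Every partial staircase can be completed to a staircase by adding terms of larger index. In particular, for every homogeneous cocycle $h\in\hC(S)$ and every $j$ there is a staircase $h\e_j+\cdots$.

\textup{(b)} If the class of a staircase $h\e_j+\cdots$ lies in $\m H^*\T(S)$, then the class of $h$ lies in $\m\hH$.
\end{lemma}

\begin{proof}
Let $P=S[v_1,\dots,v_m]$, where $v_i$ has the multi-degree and weight of $y_i$. Let $A$ act on $P$ through the coefficients in $S$. Let $z$ act as $\sum_{|a|=Q}x^a\partial_a$, with the derivatives taken in the variables $v$. Then $\rho(f)=f(x,y+v)$ is an $A_r$-linear map $S\to P$.

The complex $\T(P)$ is the direct sum of the spaces $\hC(S)\ell$, for $\ell=v^a\e_j$. Its differential preserves the further grading given by $|a|+Qw_j$. Suppose that $c\,\ell'$ has the same multi-degree, weight and further grading as $\ell$, and that $\ell'$ has index $j+s$ with $s\ge0$. Then
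\begin{equation}\label{coef}
\wt(c)=\text{total degree of }c=Q(w_{j+s}-w_j)\ge sQ .
\end{equation}

We construct a cocycle $\Theta(\ell)=\ell+\cdots$, homogeneous for all these gradings, one index at a time. The obstruction at index $j+s+1$ has as coefficients cocycles in $\hC^{-s}(S)$ of weight at least $(s+1)Q$. These are coboundaries by Lemma~\ref{bound}, so $\Theta(\ell)$ exists.

For a cocycle $h\in\hC(S)$, the product $h\cup\Theta(\ell)$ is a cocycle with leading term $(h\cup1)\ell$. After adjusting by coboundaries, we see that every $b$-cocycle of $\hC(P)$, placed at any index, is the leading term of a cocycle of $\T(P)$. It follows that the leading coefficient of any coboundary $\Delta\eta$ is a $b$-coboundary. For if $\eta$ begins at a smaller index than $\Delta\eta$, its leading coefficient is a $b$-cocycle, and we can remove it by subtracting a cocycle from $\eta$. These two facts give a decomposition of $R$-modules
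\begin{equation}\label{free}
H^*\T(P)=\bigoplus_\ell\hH\cup\Theta(\ell),\qquad \hH\cup\Theta(\ell)\cong\hH .
\end{equation}
A cocycle with leading term $\sum_ah_av^a\e_j$ has coordinate $[h_a]$ at $v^a\e_j$, and has coordinate zero at smaller indices.

For (a), let $\Delta\xi=c\,\e_{t+1}$. Then $\rho(c)$ is the leading coefficient of $\Delta\rho(\xi)$, so it is a $b$-coboundary. Setting $v=0$ gives $c=b(c')$. Replace $\xi$ by $\xi-c'\e_{t+1}$ and repeat.

For (b), it suffices to show that $\rho$ maps $\m H^*\T(S)$ into $\m H^*\T(P)$, since we may then read off the coordinate at $\e_j$ in \eqref{free}. We have $\rho(x_i)=x_i$ and $\rho(u_{ik})=u_{ik}+u'$, where $u'=x_iv_k-x_kv_i$. Multiplication by $u'$ commutes with $\Delta$. In the cocycle
$$u'\Theta(\ell)-x_i\Theta(v_k\ell)+x_k\Theta(v_i\ell)$$
the leading terms cancel. As in \eqref{coef}, its coordinates lie in the groups $\hH^{-s}$ with $s\ge1$, and have weight and total degree at least $sQ+1$. By Lemma~\ref{ulemma} they lie in $\m\hH$. So $u'\Theta(\ell)$ lies in $\m H^*\T(P)$, and hence so does $u'(h\cup\Theta(\ell))=h\cup u'\Theta(\ell)$.
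\end{proof}

\section{A Generating Set}\label{gen}

Let $h\in C_{r-1}^i(S)$ be a homogeneous cocycle. We obtain cocycles of $C_r(S)$ from $h$ in two ways. Any choices may be made in these constructions.

For $0\le j\le i$, choose a staircase $\xi=h\e_{-1-j}+\cdots$ and put
$$\tau_j(h)=z^{p-1}\xi_{-1}\,\e_0=\pm\Delta(\xi_{<0}).$$
This is a cocycle of $C_r(S)$ of degree $i-j$, and
\begin{equation}\label{tauwt}
\wt\tau_j(h)=\wt(h)+2Q(w_j+p-1)\ge\wt(h)+q(j+1).
\end{equation}

\begin{definition}
The invariant $\tau(h)=\tau_i(h)\in S^{A_r}$ is the \emph{higher transfer} of $h$. For $i=0$ it is the relative transfer $z^{p-1}h$.
\end{definition}

Next suppose that $j\ge0$ and $\delta(h\e_j)\ge0$, and choose a staircase $\xi=h\e_j+\cdots$. By Lemma~\ref{vanish}(a), there is $\eta$ with coefficients in $\hC^{<0}(S)$ such that
$$\sigma_j(h)=\xi-\Delta\eta$$
lies in $\T^+(S)$. All indices of $\eta$ are at least $i+j$. So $\sigma_j(h)$ is a cocycle of $C_r(S)$ with indices at least $j$, and its coefficient of $\e_j$ has the same class in $\hH$ as $h$.

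We now define sets of cocycles $\G_r\subset C_r(S)$, starting from $\G_0=\{y^a\mid a\in\N^m\}$. The set $\G_r$ consists of the products $y^{qe}c$, where $e\in\N^m$ and $c$ is an element of restricted multi-degree in the following list.
\begin{enumerate}
\item $\e_n$ for even $n\ge0$, and $\tr_{r-1}(y^a)\e_n$ for odd $n\ge1$ and $|a|\le q-2$.
\item Those $\tau_j(g)$, with $g\in\G_{r-1}$, which have negative excess.
\item Those $\sigma_j(x^ag)$, with $g\in\G_{r-1}$ and $|a|=\max(0,-\delta(g\e_j))$, which have positive degree.
\end{enumerate}
By \eqref{tauwt} and the bounds on the weights of the symbols, $\G_r$ is finite in each degree and multi-degree.

\begin{theorem}\label{recursion}
The set $\G_r$ generates $H^*(A_r,S)$ as an $R$-module. This remains true if $\G_{r-1}$ is replaced by any set of homogeneous cocycles which generates $H^*(A,S)$.
\end{theorem}

\begin{proof}
The case $r=0$ is clear, so assume that $\G_{r-1}$ generates. Let $c\in C_r^n(S_d)$ be a homogeneous cocycle. We use induction on $|d|$. By Lemma~\ref{period} we may assume that $d$ is restricted.

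\emph{Case 1: $\delta(c)<0$.} By Lemma~\ref{vanish}(b), $c=\Delta\eta$ with $\eta\in\T^+(S_d)$. So $c$ is cohomologous in $C_r(S)$ to $\Delta(\eta_{<0})$, and we may assume that $\eta=\eta_{<0}$. The leading term of $\eta$ is $h\e_{-1-j}$, for some $j\geq0$ and some cocycle $h\in C_{r-1}^{n+j}(S_d)$. Write $h=\sum r_gg+b(h')$ with $r_g\in R$ and $g\in\G_{r-1}$. Since $R$ has non-negative weights, each $\tau_j(g)$ has negative excess. Let $\xi_g$ be the staircase defining it, and subtract $(\sum r_g\xi_g+\Delta(h'\e_{-1-j}))_{<0}$ from $\eta$. This changes $c$ by $\pm\sum r_g\tau_j(g)$ and a coboundary of $C_r(S)$, and it raises the leading index of $\eta$. After finitely many steps $\eta=0$.

\emph{Case 2: $\delta(c)\ge0$.} If $n=0$, apply Corollary~\ref{nonneg}. Let $n\ge1$, and let $h\e_j$ be the leading term of $c$. Then $h$ is cohomologous to a sum $\sum r_gg$ with $\wt(r_g)=\delta(c)-\delta(g\e_j)\ge-\delta(g\e_j)$. The weight of a monomial in the $x_i$ and $u_{ik}$ is its number of factors $x_i$. So this sum is an $R$-combination of the elements $x^ag$ in (3). Subtracting the same combination of the $\sigma_j(x^ag)$ from $c$, we make $h$ zero in $\hH$. If $j<n$, subtracting a coboundary now raises the leading index. We thus arrive at $c=\tr_{r-1}(f)\e_n$.

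If $n$ is even, $\tr_{r-1}(f)$ is an $A_r$-invariant of weight $\delta(c)$. By Corollary~\ref{nonneg} it lies in $R+\tr_r(S)$. Since $\tr_r(f')\e_n=\Delta(\tr_{r-1}(f')\e_{n-1})$, the class of $c$ lies in $R\e_n$.

If $n$ is odd, then $\tr_r(f)=0$, and $f$ defines a class in $\hH^{-1}(A_r,S)$ of weight $\delta(c)+q$. Repeated use of Lemma~\ref{ulemma} gives
$$f\in\sum_{|a|\le q-2}Ry^a+\sum_{l<r}z_lS .$$
Now $\tr_{r-1}z_l=0$ for $l<r-1$, and $\tr_{r-1}(zf')\e_n=\Delta(\tr_{r-1}(f')\e_{n-1})$. So the class of $c$ is an $R$-combination of the elements in (1).
\end{proof}

\section{A First Main Theorem}\label{fmt}

The part of Theorem~\ref{recursion} in degree zero gives generators of $S^{A_r}$. Two lemmas will show which of them are needed.

\begin{lemma}\label{transfers}
For $d\in\N^m$ and $r\geq 0$, we have $\tr_r(y^d)\notin\m S^{A_r}$ if and only if
\begin{equation}\label{ineq}
|d\bmod p^k|>2(p^k-1)\qquad\text{for }1\le k\le r .
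\end{equation}
\end{lemma}

\begin{proof}
If $a=d\bmod p^k$ violates \eqref{ineq}, then $\tr_k(y^a)\in\m$, and
$$\tr_r(y^d)=\tr_k(y^a)\cdot(z_k\cdots z_{r-1})^{p-1}(y^{d-a})\in\m S^{A_r}.$$

For the converse, suppose that $|d'\bmod p^k|\ge2p^k-3$ for $1\le k\le r$. We claim that $H^n(A_r,S_{d'})$ vanishes in $x$-degree $t$ whenever $2t+qn\le2q-4$. This is clear for $r=0$, and we use induction on $r$. The invariants of a free summand have $x$-degree at least $q-1$, so by Lemma~\ref{period} we may take $d'$ restricted. The excess $2t-|d'|+qn$ is then negative. By Case~1 above, it suffices to show that for each $j\geq0$ the group $H^{n+j}(A,S_{d'})$ vanishes in $x$-degree $t'=t-Q(w_j+p-1)$. If $n=j=0$, then $2t'\le2Q-4$. Otherwise
$$2t'+Q(n+j)\le q-4-(q-Q)(n+j)\le Q-4 .$$
In both cases the induction hypothesis applies, and the claim follows.

If $d$ satisfies \eqref{ineq}, the claim applies to $d$, $d-\one_i$ and $d-\one_i-\one_j$. So these multi-degrees contain no non-zero invariant of $x$-degree less than $q-1$. The module $A_ry^d$ contains a non-zero invariant, and therefore $\tr_r(y^d)\ne0$. On the other hand $\m S^{A_r}$ is zero in multi-degree $d$ and $x$-degree $q-1$.
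\end{proof}

Let $f\in S^{A_r}$ be homogeneous of negative weight and restricted multi-degree. By Lemma~\ref{vanish}(b), $f\e_0=\Delta\eta$ with $\eta\in\T^+(S)$ of degree $-1$. This $\eta$ is a partial staircase with negative indices. By Lemma~\ref{stair}(a),
\begin{equation}\label{rep}
f=z^{p-1}\xi_{-1}\quad\text{for some staircase $\xi$ of degree $-1$.}
\end{equation}
The next lemma is analogous to the vanishing of products in negative Tate cohomology found by Benson and Carlson \cite{BC}.

\begin{lemma}\label{products}
In restricted multi-degrees, every decomposable element of $S^{A_r}$ lies in $\m S^{A_r}$.
\end{lemma}

\begin{proof}
By Corollary~\ref{nonneg}, it suffices to treat a product $fg$ of homogeneous invariants of negative weight. Shifting the equation $g\e_0=\Delta\eta$, we see that $g\e_{2n}$ is a coboundary in $C_r(S)$ for large $n$. Up to sign, the class $\zeta$ of $\e_{2n}$ is represented by the periodic exact sequence
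$$0\to\F\to B\to\dots\to B\to\F\to0,\qquad B=A_r/(z_0,\dots,z_{r-2}).$$
As $g\zeta=0$, the composite of $\zeta\otimes1\in\operatorname{Ext}^{2n}_{A_r}(S,S)$ with multiplication by $g$ is zero. On $B\otimes S$ the element $z$ acts as $z\otimes1+1\otimes z$. So this module is free over $\F[z]/(z^p)$, and $\T(B\otimes S)$ is acyclic. Hence $\zeta\otimes1$ acts bijectively on $H^*\T(S)$, and $g$ acts as zero.

With $\xi$ as in \eqref{rep}, we get $g\xi=\Delta\theta$ for some $\theta$. Then $g\xi_{-1}=\tr_{r-1}(\theta_{-1})+z\theta_{-2}$, and so $fg=\tr_r(\theta_{-1})$. By \eqref{rep}, the $x$-degree of $fg$ is at least $2(q-Q)\ge q$. Thus $\theta_{-1}\in\sum x_iS$ and $fg\in\m S^{A_r}$.
\end{proof}

\begin{theorem}\label{main}
Let $E\subset\F$ be an additive subgroup of order $q=p^r>1$, and let $m\ge1$. Let $\M$ be a set of homogeneous cocycles generating the $R$-module $H^*(A_{r-1},S)$, for example $\G_{r-1}$. Let $\M'$ consist of those $g\in\M$ of restricted multi-degree for which
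$$\wt(g)+2p^{r-1}(w_i+p-1)<0,$$
where $i$ is the degree of $g$. Then
$$\{x_i,\Norm(y_i)\mid1\le i\le m\}\cup\{u_{ij}\mid 1\le i<j\le m\}\cup\{\Psi(\tau(g))\mid g\in\M'\}$$
generates $\F[m\,V_2]^E$. If $\M$ is a minimal generating set, so is this one.
\end{theorem}

\begin{proof}
By Theorem~\ref{transport}, we need only prove the same claims for the elements $x_i$, $y_i^q$, $u_{ij}$ and $\tau(g)$ of $S^{A_r}$. They generate by Theorem~\ref{recursion} and \eqref{tauwt}. The first three kinds are clearly indecomposable, and differ from the $\tau(g)$ in weight or multi-degree.

Let $\M$ be minimal, and suppose that a non-trivial homogeneous combination $f=\sum\lambda_g\tau(g)\in S_d$ is decomposable. By Lemma~\ref{products}, $f=\sum r_\alpha f_\alpha$ with $r_\alpha\in\m$ and with invariants $f_\alpha$ of negative weight. Choose staircases $\xi^\alpha$ for the $f_\alpha$ as in \eqref{rep}. Let $\xi$ be the combination, with coefficients $\lambda_g$, of the staircases defining the $\tau(g)$. Its leading term is $h\e_{-1-i}$, where $h$ is a non-trivial combination of elements of $\M$ of some degree $i$. By minimality, $h\notin\m H^i(A,S)$.

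The staircase $\xi'=\xi-\sum r_\alpha\xi^\alpha$ satisfies $z^{p-1}\xi'_{-1}=0$. So $\xi'_{<0}$ is a cocycle of $\T^+(S_d)$ of negative excess, and is a coboundary by Lemma~\ref{vanish}(b). Therefore
$$\xi-\xi'_{\ge0}=\sum r_\alpha\xi^\alpha+\xi'_{<0}$$
is a staircase with leading coefficient $h$ whose class lies in $\m H^*\T(S)$. Lemma~\ref{stair}(b) gives $h\in\m\hH^i$. For $i\ge1$ this is a contradiction.

For $i=0$ it gives $h\equiv\lambda\tr_{r-1}(y^d)\not\equiv0$ modulo $\m S^A$, for some scalar $\lambda$. By Lemma~\ref{transfers}, \eqref{ineq} holds for $k<r$. It holds for $k=r$ because $f$ has negative weight. Hence $f=z^{p-1}h\equiv\lambda\tr_r(y^d)\not\equiv0$ modulo $\m S^{A_r}$, which is again a contradiction.
\end{proof}

For $r=1$ and $\M=\G_0$, the set $\M'$ consists of the $y^d$ with all $d_i<p$ and $|d|>2(p-1)$, as in \cite{SW,CSW}. That criterion extends as follows.

\begin{corollary}\label{noether}
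Let $d$ be restricted and $|d|\ge3$. Then $\tr^E(y^d)$ is indecomposable if and only if \eqref{ineq} holds. For $m\ge3$, the Noether number of $\F[m\,V_2]^E$ is $m(q-1)$.
\end{corollary}

\begin{proof}
The element $\tr^E$ spans the socle of $\F E$, so it acts as a non-zero multiple of $\Psi\tr_r\Psi^{-1}$. Hence $\tr^E(y^d)$ is a non-zero multiple of $\Psi(\tr_r(y^d))$ modulo $\sum x_iS^E$. Now apply Theorem~\ref{transport} and Lemmas~\ref{transfers} and~\ref{products}. For $m\ge3$, the largest restricted multi-degree $(q-1,\dots,q-1)$ satisfies \eqref{ineq}.
\end{proof}

\begin{corollary}\label{needed}
If $r\ge2$ and $m$ is large, then $\F[m\,V_2]^E$ is not generated by the $x_i$, the $u_{ij}$, the $\Norm(y_i)$ and the relative transfers from proper subgroups of $E$.
\end{corollary}

\begin{proof}
Take $d=(Q,\dots,Q)$. Coboundaries and $\m$-multiples in $C_{r-1}(S)$ have coefficients in $\sum x_jS$. So the cocycles $y^d\e_{(i,0,\dots,0)}$, for $i\ge0$, belong to a minimal set $\M$. Each of them lies in $\M'$ once $m$ is large enough. Thus the number of generators of multi-degree $d$ tends to infinity with $m$.

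Every relative transfer from a proper subgroup factors through a subgroup $E'$ of index $p$. By Lemma~\ref{period}, $S_d^{E'}$ is spanned by one product of norms modulo $\sum x_jS^{E'}$. So relative transfers supply at most $(q-1)/(p-1)$ generators of multi-degree $d$.
\end{proof}

\section{Groups of Order $p^2$}

In this section $\e_i$ denotes the symbol of degree $i$ in $C_1(S)$.

\begin{theorem}\label{ranktwo}
If $q=p^2$, then $\F[m\,V_2]^E$ is minimally generated by the $x_i$, $u_{ij}$, $\Norm(y_i)$ and the images under $\Psi$ of the following elements, where all $d_j<p^2$:
\begin{enumerate}
\item $\tr_2(y^d)$, where $|d\bmod p|>2(p-1)$ and $|d|>2(p^2-1)$;
\item $\tau(y^d\e_i)$, where $i\ge0$ and $|d|>2(p-1)(w_i+p)$, with $|d\bmod p|=0$ if $i$ is even and $|d\bmod p|\le p-2$ if $i$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\hH^*(A_0,S)=0$, the proof of Theorem~\ref{recursion} needs no $\sigma_j$ when $r=1$. So $H^*(A_1,S)$ is generated by the $\tr_1(y^d)$ with $|d\bmod p|>2(p-1)$, and the $y^d\e_i$ with $d\bmod p$ as in (2). No two of these have the same degree and multi-degree. None lies in $\m H^*(A_1,S)$: for the first kind use Lemma~\ref{transfers}, and for the second reduce modulo the $x_j$. Now apply Theorem~\ref{main}.
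\end{proof}

\begin{example}
Let $q=4$, so that $w_i=i$. The generator $\tau(y^d\e_i)$ has $x$-degree $i+2$. It occurs when $d\in\{0,2\}^m$ has at least $i+3$ non-zero entries. For $i=0$ it is $D_2(y^d)$. For $i=1$ and $Y=y_1^2y_2^2y_3^2y_4^2$, put $s_j=x_j/y_j$. Then $D_2Y=Y\sum s_j^2=D_1(Y\sum s_j)$, and so
$$\tau(Y\e_1)=D_2\Bigl(Y\sum_js_j\Bigr)=Y\sum_{j\ne k}s_js_k^2 .$$
\end{example}

As in \cite{CSW}, we use the graded reverse lexicographic order with $y_1>x_1>\dots>y_m>x_m$.

\begin{theorem}\label{sagbi}
If $q=4$ and $m\ge6$, every SAGBI basis of $\F[m\,V_2]^E$ has more elements than the minimal generating set of Theorem~\ref{ranktwo}.
\end{theorem}

\begin{proof}
By Theorem~\ref{transport} we may work in $S^{A_2}$. Call a non-constant lead monomial of an invariant \emph{irreducible} if it is not a product of two others. A SAGBI basis needs an element for each irreducible lead monomial. Any homogeneous invariants with these lead monomials generate the ring. So it suffices to find a decomposable homogeneous invariant whose lead monomial is irreducible. Take
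$$f=\sum x_kD_3(y_i^2y_j^2y_ky_4y_5y_6),$$
summed over $k\in\{1,2,3\}$, where $\{i,j,k\}=\{1,2,3\}$. The coefficient of $y_5y_6$ in $f$ is $\sum x_ku_{ij}^2u_{k4}=x_4u_{12}u_{13}u_{23}$. Hence
$$\LM(f)=x_1^2\,x_2y_2\,y_3^2\,x_4\,y_5y_6 .$$

Suppose that $\LM(f)=\mu\nu$ for non-constant lead monomials $\mu$ and $\nu$. As $f$ has weight $-1$, we may assume that $\mu$ has negative weight. The $x$-degree of $\nu$ is positive, so that of $\mu$ is at most $3$. Let $d$ be the multi-degree of $\mu$ and put $Y=y_1^2y_2^2y_3^2$. We have $x_jD_2(Y)=D_3(Yy_j)$ and $u_{jk}D_2(Y)=D_3(Yy_jy_k)$. So by Theorem~\ref{ranktwo}, $\mu$ is the lead monomial of $D_2(Y)$ or of
$$D_3(y^d)=\sum_{|a|=3}\binom{d_1}{a_1}\cdots\binom{d_6}{a_6}x^ay^{d-a}.$$
The first is $x_1^2y_2^2y_3^2$, which does not divide $\LM(f)$. In the second case $\nu$ has $x$-degree $1$. So $\nu$ is $x_i$ or $x_iy_j$, where $i\in\{1,2,4\}$ and $j>i$.

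If $i=4$, then $d_2=2$ and $a_2=1$, so $\mu$ does not occur in $D_3(y^d)$. If $i=2$, then $(d_1,d_2)=(2,1)$, and the term with $x^a=x_1^2x_2$ exceeds $\mu$. If $i=1$, then $a_2=1$ forces $d_2=1$. Then $\nu=x_1y_2$ and $d=(1,1,2,1,1,1)$, and the term with $x^a=x_1x_3^2$ exceeds $\mu$. So $\LM(f)$ is irreducible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} D.~J.~Benson and J.~F.~Carlson, {\em Products in negative cohomology}, J.\ Pure Appl.\ Algebra {\bf 82} (1992), 107--129.

\bibitem{BK} C.~Bonnaf\'e and G.~Kemper, {\em Some complete intersection symplectic quotients in positive characteristic: invariants of a vector and a covector}, J.\ Algebra {\bf 335} (2011), 96--112.

\bibitem{CH} H.~E.~A.~Campbell and I.~P.~Hughes, {\em Vector invariants of $U_2(\F_p)$: a proof of a conjecture of Richman}, Adv.\ Math.\ {\bf 126} (1997), 1--20.

\bibitem{CSW} H.~E.~A.~Campbell, R.~J.~Shank and D.~L.~Wehlau, {\em Vector invariants for the two dimensional modular representation of a cyclic group of prime order}, Adv.\ Math.\ {\bf 225} (2010), 1069--1094; arXiv:0901.2811.

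\bibitem{CSW2} H.~E.~A.~Campbell, R.~J.~Shank and D.~L.~Wehlau, {\em Rings of invariants for modular representations of elementary abelian $p$-groups}, Transform.\ Groups {\bf 18} (2013), 1--22.

\bibitem{CW} H.~E.~A.~Campbell and D.~L.~Wehlau, {\em The second main theorem vector for the modular regular representation of $C_2$}, arXiv:1308.3710.

\bibitem{DP} C.~De~Concini and C.~Procesi, {\em A characteristic free approach to invariant theory}, Adv.\ Math.\ {\bf 21} (1976), 330--354.

\bibitem{eisenbud} D.~Eisenbud, {\em Homological algebra on a complete intersection, with an application to group representations}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 260} (1980), 35--64.

\bibitem{elmer} J.~Elmer, {\em Symmetric powers and modular invariants of elementary abelian $p$-groups}, arXiv:1503.07797.

\bibitem{HK} I.~P.~Hughes and G.~Kemper, {\em Symmetric powers of modular representations, Hilbert series and degree bounds}, Comm.\ Algebra {\bf 28} (2000), 2059--2088.

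\bibitem{jantzen} J.~C.~Jantzen, {\em Representations of algebraic groups}, second edition, Amer.\ Math.\ Soc., 2003.

\bibitem{nguyen} V.~C.~Nguyen, {\em Tate and Tate--Hochschild cohomology for finite dimensional Hopf algebras}, J.\ Pure Appl.\ Algebra {\bf 217} (2013), 1967--1979.

\bibitem{RSV} T.~Raedschelders, \v S.~\v Spenko and M.~Van den Bergh, {\em The Frobenius morphism in invariant theory II}, arXiv:1901.10956.

\bibitem{richman} D.~R.~Richman, {\em On vector invariants over finite fields}, Adv.\ Math.\ {\bf 81} (1990), 30--65.

\bibitem{SW} R.~J.~Shank and D.~L.~Wehlau, {\em Computing modular invariants of $p$-groups}, J.\ Symbolic Comput.\ {\bf 34} (2002), 307--327.

\bibitem{symonds} P.~Symonds, {\em On the Castelnuovo--Mumford regularity of rings of polynomial invariants}, Ann.\ of Math.\ {\bf 174} (2011), 499--517.

\bibitem{wehlau} D.~L.~Wehlau, {\em Invariants for the modular cyclic group of prime order via classical invariant theory}, J.\ Eur.\ Math.\ Soc.\ {\bf 15} (2013), 775--803.

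\end{thebibliography}
\end{document}
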